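\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of the $8/17$ Hardness for Submodular Maximization Subject to a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feldman \& Kuhnle~\cite{FK26} recently showed that exponentially many value queries are needed to beat $8/17$-approximation for non-negative submodular maximization, even under a cardinality or a simplified partition matroid constraint. Their proof uses the symmetry gap theorem, a variant of that theorem for simplified partition matroids, and a modified instance for cardinality constraints. We give a short direct proof. One family of objective functions, built from a cubic polynomial in six variables, is hard for both constraints at once, and the only outside result we need is Hoeffding's inequality.
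\end{abstract}

\section{Introduction} \label{sec:introduction}

How well can a submodular function be maximized over the independent sets of a matroid? For \emph{monotone} functions the answer is $1 - 1/e$. This ratio was attained for cardinality constraints by Nemhauser et al.~\cite{NWF78} and for all matroids by Calinescu et al.~\cite{CCPV11}, and Nemhauser \& Wolsey~\cite{NW78} proved that polynomially many value queries cannot do better.

For general non-negative submodular functions the question is still open. On the algorithmic side, the ratio rose from roughly $1/4$~\cite{LMNS10} through $1/e$~\cite{FNS11} to $0.401$~\cite{BF24}, and recent preprints raise it above $0.463$~\cite{AD26}. On the hardness side, Feige et al.~\cite{FMV11} established a barrier of $1/2$, which holds with no constraint at all. Vondr\'{a}k~\cite{V13} turned arguments of this kind into a general tool, the \emph{symmetry gap} theorem. With this tool, Oveis Gharan \& Vondr\'{a}k~\cite{OV11} lowered the barrier to $0.478$ for partition matroids, and Qi~\cite{Q24} did the same for cardinality constraints. Feldman \& Kuhnle~\cite{FK26} then obtained $8/17 \approx 0.4706$. The purpose of this note is to give a simpler proof of their theorem.

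\begin{theorem}[Feldman \& Kuhnle~\cite{FK26}] \label{thm:hardness}
Fix $\eps > 0$. There is a constant $\gamma > 0$ such that no (possibly randomized) algorithm that makes at most $e^{\gamma n}$ value queries on large ground sets of size $n$ is an $(8/17 + \eps)$-approximation for maximizing a non-negative submodular function over a matroid. In particular, no sub-exponential time algorithm achieves this ratio. Both statements remain true if only simplified partition matroids are allowed, and also if only cardinality constraints are allowed.
\end{theorem}

The proof in~\cite{FK26} has three branches. General matroids are handled by the symmetry gap theorem. Simplified partition matroids need a version of that theorem for ``parallel refinements'', which is justified by adapting the proof in~\cite{V13}. Cardinality constraints need a second instance, with its own submodularity proof and its own symmetry group.

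We replace all three branches, and the symmetry gap theorem beneath them, by one argument. The elements are arranged in rows, and one secret element is marked in each row. The objective depends only on the six fractions of marked and unmarked elements taken from three blocks of rows. The bound of $8$ on what an algorithm can achieve is then a sum-of-squares identity, and hiding the marks takes one application of the product rule. The constraint enters only through two facts: a planted set of value about $17$ is feasible, and no feasible set takes much of the first block. The same objective therefore serves both types of constraints.

\paragraph{Remark.} The ideas we combine come from earlier work. Our polynomial, including its weights, is a stripped-down form of the instance of~\cite{FK26}, and its first term is Vondr\'{a}k's instance for matroid bases~\cite{V13}. Blending a function with its symmetrization through a slowly varying cutoff, and repairing submodularity with a small quadratic term, is the method of~\cite[Section~3]{V13}, which builds on~\cite{FMV11,MSV08}. Lemma~\ref{lem:interpolation} is a short explicit implementation of this method. Our rows play the role of the parallel refinements of~\cite{FK26}, which are attributed there to~\cite{FNS11}, and making one block much larger than the others is the device of Qi~\cite{Q24}. Finally, Aggarwal \& Lu~\cite{AL26} obtained, concurrently with~\cite{FK26}, the slightly stronger bound of about $0.4704$ for cardinality constraints. They apply the symmetry gap framework to an objective with four components which, like ours, is defined on two blocks and a single additional pair. We do not recover their constant.

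\paragraph{Paper Structure.} Section~\ref{sec:preliminaries} fixes definitions and notation. Section~\ref{sec:symmetric_instance} studies the six-variable polynomial and its symmetrization. Section~\ref{sec:hardness} turns them into set functions and proves Theorem~\ref{thm:hardness}.

\section{Preliminaries} \label{sec:preliminaries}

We recall the problem in Section~\ref{ssc:problem_definition}, and collect the remaining tools and notation in Section~\ref{ssc:additional_notation}.

\subsection{Problem Related Definitions} \label{ssc:problem_definition}

\paragraph{Set Functions.} We use the standard local form of submodularity: $f\colon 2^N \to \bR$ is \emph{submodular} if its \emph{second differences}
\[
    f(S \cup \{x, y\}) - f(S \cup \{x\}) - f(S \cup \{y\}) + f(S)
\]
are at most $0$ for all $S \subseteq N$ and all distinct $x, y \in N \setminus S$.

\paragraph{Matroids.} Only two kinds of matroids appear below. A \emph{cardinality constraint} permits the sets whose size is at most a given bound. A \emph{simplified partition matroid} splits $N$ into parts and permits the sets having at most one element in each part. Hardness for either kind implies hardness for general matroids.

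\paragraph{Oracles.} An algorithm learns about its objective $f$ through \emph{value queries}, each of which reveals $f(S)$ for a set $S \subseteq N$ of its choice, and it must output a feasible set. It is an $\alpha$-approximation if the expected value of its output is always at least $\alpha$ times the optimum. We give the constraint to the algorithm explicitly, so the lower bound also covers access through an independence oracle.

\subsection{Concentration and Additional Notation} \label{ssc:additional_notation}

We need the following case of Hoeffding's inequality.

\begin{theorem}[Theorem~2 of~\cite{H63}] \label{thm:hoeffding}
If $X_1, \dotsc, X_t$ are independent random variables with mean $0$ and values in $[-1, 1]$, then $\Pr\big[\,|\frac{1}{t}\sum_{i = 1}^t X_i| > s\,\big] \leq 2e^{-ts^2/2}$ for every $s > 0$.
\end{theorem}

For a function on $\bR^6$, the symbol $\partial_i$ stands for the derivative in the $i$-th coordinate, and $\ve_i$ is the $i$-th unit vector. Statements about $\partial_i \partial_j$ always include the case $i = j$.

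\section{Symmetric Instance} \label{sec:symmetric_instance}

Fix an integer $\ell \geq 2$. With a point $\vz = (a_1, a_2, b_1, b_2, c_1, c_2)$ we associate three averages
\[
    a \triangleq \frac{a_1 + (\ell - 1)a_2}{\ell} \enspace, \qquad
    b \triangleq \frac{b_1 + (\ell - 1)b_2}{\ell} \enspace, \qquad
    c \triangleq \frac{c_1 + c_2}{2} \enspace,
\]
three differences $u \triangleq a_1 - a_2$, $v \triangleq b_1 - b_2$ and $w \triangleq c_1 - c_2$, and a measure of asymmetry $r \triangleq \sqrt{u^2 + v^2 + w^2}$. The instance consists of the polynomial $F$ below and its symmetrization $G(\vz) \triangleq F(a, a, b, b, c, c)$.
\begin{align*}
    F(\vz) &\triangleq 5[a_1(1 - b_1) + (\ell - 1)a_2(1 - b_2)] + 6b(1 - c_1c_2) + 6[c_1(1 - c_2) + c_2(1 - c_1)] \enspace,\\
    G(\vz) &= 5\ell a(1 - b) + 6b(1 - c^2) + 12c(1 - c) \enspace.
\end{align*}

\begin{observation} \label{obs:properties}
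On $[0, 1]^6$, the polynomials $F$ and $G$ are non-negative, and all their second partial derivatives are non-positive.
\end{observation}
\begin{proof}
Every summand in the above formulas is non-negative on $[0, 1]^6$. Writing $L \triangleq 5\ell a + 6b + 12c$, we have
\begin{equation} \label{eq:expanded}
    F = L - [5a_1b_1 + 5(\ell - 1)a_2b_2 + (6b + 12)c_1c_2]
    \qquad\text{and}\qquad
    G = L - [5\ell ab + (6b + 12)c^2]
    \enspace.
\end{equation}
The function $L$ is linear in $\vz$, and both brackets are polynomials in $\vz$ with non-negative coefficients.
\end{proof}

The ratio $8/17$ comes from the next observation.

\begin{observation} \label{obs:gap}
The point $\vz^* \triangleq (1, 0, 0, 1, 1, 0)$ has $F(\vz^*) = 17 - 6/\ell$, whereas $G(\vz) \leq 8 + 5/\ell$ for every $\vz \in [0, 1]^6$ with $\ell a \leq 1 + 1/\ell$.
\end{observation}
\begin{proof}
The three terms of $F(\vz^*)$ are $5$, $6(1 - 1/\ell)$ and $6$. The bound on $G$ follows from the identity
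\[
    G(\vz) = 8 + 5(\ell a - 1)(1 - b) - 3(1 - b)(1 - 2c)^2 - 2b(1 - 3c)^2
    \enspace.
\]
To check it, note that both sides are affine in $b$. Both equal $5\ell a + 12c - 12c^2$ at $b = 0$, and both equal $6 + 12c - 18c^2$ at $b = 1$.
\end{proof}

We next build a function that equals $G$ at nearly symmetric points and $F$ at very asymmetric ones. Since $F - G$ is of order $r^2$, switching between the two costs little in second derivatives, provided that the switch is slow as a function of $\ln r$.

\begin{lemma} \label{lem:interpolation}
For every $\kappa > 0$, there are $\delta > 0$ and a twice continuously differentiable function $\Phi\colon \bR^6 \to \bR$ with the following properties on $[0, 1]^6$.
\begin{itemize}
    \item $\Phi = G$ wherever $r \leq \delta$, and $\Phi = F$ wherever $r \geq 1$.
    \item $\Phi \geq 0$, and $\partial_i \partial_j \Phi \leq \kappa$ for all $i$ and $j$.
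\end{itemize}
\end{lemma}
\begin{proof}
Take any smooth function $\theta\colon \bR \to [0, 1]$ that is $0$ on $(-\infty, -1]$ and $1$ on $[0, \infty)$, and let $K$ bound $|\theta'|$ and $|\theta''|$. Put $\eta \triangleq \min\{1, \kappa/(38K)\}$ and $\delta \triangleq e^{-1/\eta}$, and define
\[
    \chi \triangleq \theta(\eta \ln r)
    \qquad\text{and}\qquad
    \Phi \triangleq (1 - \chi)G + \chi F
    \enspace,
\]
with $\chi = 0$ where $r = 0$. Then $\chi = 0$ wherever $r \leq \delta$, so $\chi$ is smooth also at $r = 0$, and $\chi = 1$ wherever $r \geq 1$. Together with Observation~\ref{obs:properties}, this gives all the claims except for the bound on $\partial_i \partial_j \Phi$. That bound is immediate where $r < \delta$, so consider a point of $[0, 1]^6$ with $r > 0$.

Let $H \triangleq F - G$. Substituting $a_1b_1 + (\ell - 1)a_2b_2 - \ell ab = (1 - 1/\ell)uv$ and $c^2 - c_1c_2 = w^2/4$ into~\eqref{eq:expanded} yields
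\[
    H = -5(1 - 1/\ell) \cdot uv + (3b/2 + 3) \cdot w^2
    \enspace.
\]
As $b, |w| \leq 1$, it follows that $|H| \leq 5r^2$ and $|\partial_i H| \leq 9r$. Next, $|\partial_i (r^2)| \leq 2r$ and $|\partial_i \partial_j (r^2)| \leq 2$, which imply $|\partial_i \ln r| \leq 1/r$ and $|\partial_i \partial_j \ln r| \leq 3/r^2$. Hence, the chain rule gives $|\partial_i \chi| \leq K\eta/r$ and $|\partial_i \partial_j \chi| \leq (K\eta^2 + 3K\eta)/r^2 \leq 4K\eta/r^2$. Applying the product rule to $\Phi = G + \chi H$, we get
\begin{align*}
    \partial_i \partial_j \Phi
    &= [(1 - \chi) \cdot \partial_i \partial_j G + \chi \cdot \partial_i \partial_j F]
       + \partial_i \chi \cdot \partial_j H + \partial_j \chi \cdot \partial_i H + H \cdot \partial_i \partial_j \chi\\
    &\leq 0 + 9K\eta + 9K\eta + 20K\eta
    \leq \kappa
    \enspace,
\end{align*}
where the bracket is non-positive by Observation~\ref{obs:properties}.
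\end{proof}

\section{Hardness for Both Classes of Matroid Constraints} \label{sec:hardness}

Section~\ref{ssc:instances} defines the hard objectives and the two constraints. Section~\ref{ssc:queries} shows that few queries cannot tell these objectives apart.

\subsection{The Hard Instances} \label{ssc:instances}

Let $m$ be a positive integer, and let $k \triangleq \ell^2 m$. The ground set $N$ consists of three disjoint blocks, each divided into rows:
\begin{itemize}
    \item $A$ has $k$ rows of $\ell$ elements,
    \item $B$ has $m$ rows of $\ell$ elements, and
    \item $C$ has $m$ rows of $2$ elements.
\end{itemize}
Thus, $n \triangleq |N| = (\ell^3 + \ell + 2)m$. A \emph{marking} $M$ selects one element from every row. It splits the blocks into the marked elements $A_1, B_1, C_1$ and the unmarked elements $A_2, B_2, C_2$, and each of these six sets has size at least $m$. For $S \subseteq N$, let $\vz_M(S) \in [0, 1]^6$ list the fractions of $A_1, A_2, B_1, B_2, C_1, C_2$ that belong to $S$. The averages of this point are
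\[
    a = |S \cap A|/|A| \enspace, \qquad
    b = |S \cap B|/|B| \qquad\text{and}\qquad
    c = |S \cap C|/|C| \enspace,
\]
whatever the marking is.

Take $\Phi$ and $\delta$ from Lemma~\ref{lem:interpolation} with $\kappa \triangleq 2m^2/(\ell n^2)$. Since $n/m$ depends only on $\ell$, so do $\kappa$, $\Phi$ and $\delta$. Define
\[
    f_M(S) \triangleq \Phi(\vz_M(S)) + \frac{|S|(n - |S|)}{\ell n^2}
    \qquad\text{and}\qquad
    g(S) \triangleq G(\vz_M(S)) + \frac{|S|(n - |S|)}{\ell n^2}
    \enspace.
\]
The function $g$ does not depend on $M$, because $G$ is a function of $a$, $b$ and $c$ alone.

\begin{lemma} \label{lem:submodular}
The functions $f_M$ and $g$ are non-negative and submodular.
\end{lemma}
\begin{proof}
Non-negativity is inherited from $\Phi$ and $G$. Let $x, y \notin S$ be distinct elements lying in the $i$-th and $j$-th of the six sets, and let $n_i, n_j \geq m$ be the sizes of these sets. The corresponding second difference of $\Phi(\vz_M(\cdot))$ is
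\[
    \int_0^{1/n_i} \int_0^{1/n_j} \partial_i \partial_j \Phi(\vz_M(S) + s\ve_i + t\ve_j) \, dt \, ds
    \leq \frac{\kappa}{m^2}
    = \frac{2}{\ell n^2}
    \enspace.
\]
Lemma~\ref{lem:interpolation} applies here because the argument of $\Phi$ stays between $\vz_M(S)$ and $\vz_M(S \cup \{x, y\})$, and hence in $[0, 1]^6$. Every second difference of $|S|(n - |S|)/(\ell n^2)$ equals $-2/(\ell n^2)$, so $f_M$ is submodular. The same computation applies to $g$.
\end{proof}

From now on, $\cF$ is either one of the two constraints
\[
    \{S \subseteq N \mid \text{$S$ has at most one element in each row of $A$}\}
    \qquad\text{and}\qquad
    \{S \subseteq N \mid |S| \leq k + \ell m\}
    \enspace.
\]
The first is the simplified partition matroid whose parts are the rows of $A$ and the singletons of $B \cup C$. The second is a cardinality constraint. Neither depends on the marking.

\begin{observation} \label{obs:values}
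For every marking $M$, some set $O \in \cF$ has $f_M(O) \geq 17 - 6/\ell$. In contrast, $g(S) \leq 8 + 6/\ell$ for all $S \in \cF$.
\end{observation}
\begin{proof}
The set $O \triangleq A_1 \cup B_2 \cup C_1$ has one element in each row of $A$, and its size is $k + (\ell - 1)m + m = k + \ell m$. It is therefore feasible under both constraints. Moreover, $\vz_M(O) = \vz^*$, and this point has $r = \sqrt{3} \geq 1$. Thus, $f_M(O) \geq F(\vz^*) = 17 - 6/\ell$.

Under both constraints, a feasible set $S$ satisfies $\ell a = |S \cap A|/k \leq (k + \ell m)/k = 1 + 1/\ell$. Observation~\ref{obs:gap} now gives $g(S) \leq 8 + 5/\ell + 1/(4\ell) \leq 8 + 6/\ell$.
\end{proof}

\subsection{The Query Lower Bound} \label{ssc:queries}

Let $M$ be a random marking, obtained by selecting a uniformly random element from each row independently.

\begin{lemma} \label{lem:hidden}
For every fixed $S \subseteq N$, we have $\Pr[f_M(S) \neq g(S)] \leq 6e^{-\delta^2 m/8}$.
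\end{lemma}
\begin{proof}
For a row $R$, let $X_R$ be the indicator that the marked element of $R$ is in $S$, minus the fraction of the unmarked elements of $R$ that are in $S$. Both quantities lie in $[0, 1]$ and have mean $|S \cap R|/|R|$. The variables $X_R$ are therefore independent, have mean $0$ and lie in $[-1, 1]$.

The differences $u$, $v$ and $w$ of $\vz_M(S)$ are the averages of $X_R$ over the rows of $A$, $B$ and $C$, respectively. Each block has at least $m$ rows, so by Theorem~\ref{thm:hoeffding} each of $|u|$, $|v|$ and $|w|$ exceeds $\delta/2$ with probability at most $2e^{-\delta^2 m/8}$. If none of them does, then $r \leq \delta$, and $f_M(S) = g(S)$ by Lemma~\ref{lem:interpolation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Choose $\ell$ so large that $\rho \triangleq (8 + 6/\ell)/(17 - 6/\ell) \leq 8/17 + \eps/2$. Let $\gamma \triangleq \delta^2 m/(16n)$, which depends only on $\ell$. Consider an algorithm for the constraint $\cF$ that makes at most $e^{\gamma n}$ value queries.

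Fix its random bits, and run it on the objective $g$, which is a legal input by Lemma~\ref{lem:submodular}. The sets it queries and the set it outputs form a list of at most $e^{\gamma n} + 1$ sets, and this list does not depend on $M$. By Lemma~\ref{lem:hidden} and the union bound, $f_M$ agrees with $g$ on the whole list except with probability
\[
    (e^{\gamma n} + 1) \cdot 6e^{-2\gamma n} \leq 12e^{-\gamma n}
    \enspace.
\]
When they agree, the run on $f_M$ receives the same answers as the run on $g$, so it outputs the same set $S \in \cF$, and $f_M(S) = g(S)$. By Observation~\ref{obs:values}, this value is at most $\rho$ times the optimum of $f_M$ over $\cF$.

Averaging over the random bits, there is a fixed marking $M$ for which the output on $f_M$ is worth more than $\rho$ times the optimum with probability at most $12e^{-\gamma n}$. On this instance, the expected value of the output is at most $\rho + 12e^{-\gamma n}$ times the optimum, and this factor is smaller than $8/17 + \eps$ for all large $m$. The argument applies to both choices of $\cF$, which proves the theorem.
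\end{proof}

\section*{AI Usage Disclosure}

The proof and the text of this note were produced by an AI system. The ideas taken from earlier work are identified in Section~\ref{sec:introduction}.

\end{document}
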